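\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\sep}{{\rm sep}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Tr}{{\rm Tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainlemma}[theorem]{Parametrization lemma}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[New points on elliptic curves]{New points on elliptic curves\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Liu and Lorenzini ask whether a given finite separable extension $L/K$ is generated by a point of some elliptic curve over $K$. This was known in degree at most $10$. We settle the question in every degree when $K$ has characteristic $p>0$. The answer is positive: if $K$ is infinite, each supersingular elliptic curve over $K$ has a quadratic twist with a point generating $L$. We also decide when infinitely many $j$-invariants can be obtained. They always can if $p\leq 7$. If $p\geq 11$, the generic extension of degree $d\geq 2p$ is generated by points of supersingular curves only. The existence statements come from a single criterion, which uses additive polynomials to put a prescribed Galois action on the sections of an elliptic surface.
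\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $L/K$ be a finite separable extension of degree $d$. A point $P$ of a $K$-curve is said to be {\it new over $L$} if $K(P)=L$. Is there an elliptic curve over $K$ with a new point over $L$? Are there such curves with infinitely many $j$-invariants? These questions are the genus one case of the problem studied by Liu and Lorenzini in \cite{LL}. The three theorems below answer both of them in positive characteristic.

The first question always has a positive answer.

\vskip 2mm
\noindent
{\bf Theorem 1} (corollary \ref{cor:supersingular})
{\it Let $K$ be an infinite field of characteristic $p>0$ and $L/K$ be a finite separable extension. Every supersingular elliptic curve over $K$ has a quadratic twist with a new point over $L$. In particular, some elliptic curve over $K$ has a new point over $L$.}
\vskip 2mm

Finite fields, which we leave aside, are treated in \cite[\S 8]{LL}. The answer to the second question depends on $p$. It is positive for four primes.

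\vskip 2mm
\noindent
{\bf Theorem 2} (corollary \ref{cor:small})
{\it With $L/K$ as above, assume that $p$ is $2$, $3$, $5$ or $7$. Then there are infinitely many elliptic curves over $K$, with pairwise distinct $j$-invariants, that have a new point over $L$.}
\vskip 2mm

The curves are found in the following families, with $t\in K$:
\[
\begin{array}{ll}
y^2+xy=x^3+t\quad (p=2), \qquad & y^2=x^3+x^2+t\quad (p=3),\\
y^2=x^3+x+t\quad (p=5), & y^2=x^4+x+t\quad (p=7).
\end{array}
\]
For all other primes the answer is negative, and the supersingular curves of theorem 1 cannot be avoided.

\vskip 2mm
\noindent
{\bf Theorem 3} (theorem \ref{thm:large})
{\it Let $p\geq 11$ and $d\geq 2p$. Let $K=\Ff_p(a_1,\ldots,a_d)$, where the $a_i$ are indeterminates, and let $L$ be generated over $K$ by a root of $Y^d+a_1Y^{d-1}+\cdots+a_d$. Then the $j$-invariants of the elliptic curves over $K$ with a new point over $L$ are exactly the supersingular ones that lie in $\Ff_p$.}
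\vskip 2mm

If $K$ is not algebraic over $\Ff_p$, the $d$ conjugates of the new point in theorems 1 and 2 can be made linearly independent over $\Zz$. For $L/K$ Galois, every irreducible representation of $\Gal(L/K)$ then occurs in $E(L)\otimes\Cc$ for one elliptic curve $E/K$. This solves the characteristic $p$ form of the realization problem that Rohrlich considered over number fields \cite{Ro}.

Earlier results bound the degree or restrict the fields. Rohrlich's construction covers number field extensions of degree at most $9$. Liu and Lorenzini obtain infinitely many $j$-invariants for $d\leq 10$. For arbitrary $d$ they obtain hyperelliptic curves of genus at least $\lfloor d/4\rfloor$ (in characteristic $\neq 2$), and curves of any genus if $K$ is finite or large. Our method depends on the Frobenius map and gives nothing in characteristic $0$.

Theorems 1 and 2 both follow from a {\it parametrization lemma} (lemma \ref{lem:main}). Suppose that an elliptic curve over $K(t)$ gains a point in the Artin--Schreier extension $w^p-w=\theta t$ for a variable $\theta$. Give $\theta$ an algebraic value such that $K(\theta)$ contains $L$. The conjugates of $\theta$ then provide independent points, which are permuted by the Galois group of $K$. All these points become rational functions of a single variable $\lambda$ after a substitution $t=A(\lambda)$, and the polynomial $A$ has its coefficients in $K$. It only remains to specialize $\lambda$.

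Several ingredients are classical. The polynomial $A$ is Ore's adjoint of an additive polynomial \cite{Or}. Producing points on quadratic twists from supersingular hyperelliptic curves goes back to Tate and Shafarevich \cite{TS}, and rank growth in Artin--Schreier extensions was studied by Pries and Ulmer \cite{PU}. Theorem 3 combines essential dimension \cite{BR} with an obstruction to unirationality due to Ekedahl \cite{Ek}. Sawin \cite{Sa} applied a variant of this obstruction to the moduli spaces $M_{1,n}$ for $n\geq p\geq 11$, and we reproduce the part of his argument that we need.

The parametrization lemma is stated and proved in \S\ref{sec:lemma}. Its hypotheses are checked for various families in \S\ref{sec:families}. The three theorems are established in \S\ref{sec:applications}.

\section{The parametrization lemma}\label{sec:lemma}

\subsection{Basic notation}\label{ssec:notation}
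All fields have characteristic $p>0$. For a field $K$, we write $\Kb$ for an algebraic closure and $K^\sep$ for the separable closure of $K$ in $\Kb$. Standard facts on elliptic curves can be found in \cite{Si}.

\subsubsection{Conjugates}
Let $L/K$ be separable of degree $d$, $E$ be an elliptic curve over $K$ and $P\in E(L)$. The {\it conjugates} of $P$ are the $d$ points $\iota(P)$, indexed by the $K$-embeddings $\iota:L\rightarrow\Kb$. Thus $P$ is new over $L$ if and only if its conjugates are pairwise distinct. We call $P$ {\it free over $L$} if they are linearly independent over $\Zz$. A free point is new. The same words are used for the extension $L(\lambda)/K(\lambda)$, where $\lambda$ is an indeterminate.

\subsubsection{Artin--Schreier extensions}\label{sssec:AS}
Given a field $F$ and $\theta\in F^\times$, we write $F(t)_\theta$ for the extension of $F(t)$ generated by a root $w$ of
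\[
w^p-w=\theta t .
\]
It is the rational function field $F(w)$. It is cyclic of degree $p$ over $F(t)$, with group generated by $\tau:w\mapsto w+1$. A function with a simple pole at $t=\infty$ is not of the form $f^p-f$, even for $f\in F((1/t))$. So by Artin--Schreier theory, $F(t)_\theta$ and $F(t)_{\theta'}$ are the same extension of $F(t)$ if and only if $\theta'\in\Ff_p^\times\theta$, that is, $\theta'^{\,p-1}=\theta^{p-1}$.

\subsubsection{Families}
A {\it family} over $K$ is an elliptic curve $\cE$ over $K(t)$. For a nonconstant $A\in K[\lambda]$, we denote by $\cE_A$ the elliptic curve over $K(\lambda)$ obtained by the substitution $t=A(\lambda)$. We consider two conditions on $\cE$.

\vskip 1.5mm
\noindent
{\rm (no-tors)} {\it The group $\cE(K(t)^\sep)$ has no point of order $p$.}

\vskip 1.5mm
\noindent
{\rm (gain)} {\it There are a finitely generated extension $F/K$ of transcendence degree $1$ and an element $\theta\in F$, transcendental over $K$, such that $\cE(F(t)_\theta)\neq\cE(F(t))$.}
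\vskip 1.5mm

\noindent
In {\rm (gain)}, the field $K$ need not be algebraically closed in $F$.

\subsection{The parametrization lemma}

\subsubsection{Statement}

\begin{mainlemma}\label{lem:main}
Let $K$ be an infinite perfect field and $\cE$ be a family over $K$ that satisfies {\rm (no-tors)} and {\rm (gain)}. For every finite extension $L/K$, there is a nonconstant polynomial $A\in K[\lambda]$ such that $\cE_A$ has a point that is free over $L(\lambda)$.
\end{mainlemma}

\subsubsection{Three auxiliary results}
The first one provides the polynomial $A$.

\begin{lemma}\label{lem:ore}
Let $K$ be perfect and $\theta\in\Kb$. There are a nonconstant $A\in K[\lambda]$ and some $B\in K(\theta)[\lambda]$ such that $B^p-B=\theta A$.
\end{lemma}

\begin{proof}
As $\theta$ is algebraic, there is a relation $\sum_{i=0}^r c_i\theta^{p^i}=0$ with $c_i\in K$ not all zero. Set $b_i=c_i^{1/p^i}\lambda^{p^{r-i}}\in K[\lambda]$. Then
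\[
\sum_{i=0}^r(b_i\theta)^{p^i}=\lambda^{p^r}\sum_{i=0}^r c_i\theta^{p^i}=0 .
\]
Take $A=\sum_i b_i$, which is nonconstant, and $B=-\sum_i\sum_{0\leq l<i}(b_i\theta)^{p^l}$. The inner sums telescope in $B^p-B$, which equals $\sum_i\big(b_i\theta-(b_i\theta)^{p^i}\big)=\theta A$.
\end{proof}

The second one is used to choose the value of $\theta$.

\begin{lemma}\label{lem:point}
Let $K$ be an infinite perfect field, $Z$ be an integral affine $K$-curve and $\varphi$ be a regular function on $Z$, transcendental over $K$. For every finite extension $L$ of $K$ in $\Kb$, there is a point $z\in Z(\Kb)$ such that $L\subset K(z)=K(\varphi(z))$.
\end{lemma}

\begin{proof}
Since $[K(\varphi):K(\varphi)^p]=p$, every finite extension of $K(\varphi)$ is simple. So $K(Z)=K(\varphi,\xi)$ for some $\xi$. Replacing $\xi$ by $\xi+\varphi$ if necessary, we may assume $\xi$ transcendental over $K$. Shrink $Z$ so that $(\varphi,\xi):Z\rightarrow\Aa^2$ is an immersion. Both $\varphi$ and $\xi$ have finite fibers. Hence $\xi(Z(\Kb))$ is cofinite in $\Kb$, and the set
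\[
D=\{(\xi(z),\xi(z'))\ :\ z,z'\in Z(\Kb),\ \varphi(z)=\varphi(z')\}
\]
is contained in a curve of $\Aa^2$.

Let $\iota_1,\ldots,\iota_d$ be the $K$-embeddings of $L$ in $\Kb$, with $\iota_1$ the inclusion. As $K$ is infinite and $L/K$ is separable, the image of $(\iota_1,\ldots,\iota_d)$ is Zariski dense in $\Kb^{\,d}$. So there is some $a\in L$ such that $a=\xi(z)$ for a point $z\in Z(\Kb)$, and $(a,\iota_i(a))\notin D$ for $i\neq 1$.

Suppose $g\in\Gal(\Kb/K)$ fixes $\varphi(z)$. Then $(a,g(a))=(\xi(z),\xi(gz))$ lies in $D$, so $g$ is the identity on $L$. In particular $g$ fixes $\xi(z)$, hence it fixes $z$. The conclusion follows by Galois theory.
\end{proof}

The third one shows that the points gained have infinite order.

\begin{lemma}\label{lem:torsion}
Let $K$ be perfect and $\cE$ be a family satisfying {\rm (no-tors)}. For all but finitely many $\theta\in\Kb^{\times}$, the following holds: if $\sigma\in\cE(\Kb(t)_\theta)$ and $\tau\sigma\neq\sigma$, then $\sigma-\tau\sigma$ has infinite order.
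\end{lemma}

\begin{proof}
Let $R=\Kb((1/t))$ and $R'/R$ be a finite separable extension over which $\cE$ has semistable reduction. The torsion points of $\cE$ of order prime to $p$ are defined over the maximal tamely ramified extension $R''$ of $R'$. The residue field is algebraically closed, so $R''/R'$ has degree prime to $p$. If $w^p-w=\theta t$ has a root in $R''$, it therefore has one in $R'$. By \S\ref{sssec:AS}, distinct lines $\Ff_p\theta$ give distinct extensions of $R$, so this happens for finitely many $\theta$ only.

For any other $\theta$, some element of $\Gal(R^\sep/R'')$ induces $\tau$ on $\Kb(t)_\theta$. By {\rm (no-tors)}, the torsion points of $\cE(\Kb(t)_\theta)$ have order prime to $p$, so they are all fixed by $\tau$. The point $\eta=\sigma-\tau\sigma$ satisfies $\sum_{i=0}^{p-1}\tau^i\eta=0$. If it were torsion, this would read $p\eta=0$ and give $\eta=0$.
\end{proof}

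\subsubsection{Proof of the parametrization lemma}
Let $F$ and $\theta$ be as in {\rm (gain)} and pick $\sigma\in\cE(F(t)_\theta)$ with $\tau\sigma\neq\sigma$. On a Weierstrass model of $\cE$ over $K[t]$, the coordinates of $\sigma$ are elements of $F(w)$; write them with monic denominators. Choose an integral affine $K$-curve $Z$ with function field $F$ on which their coefficients are regular and $\theta$ is invertible. Evaluating the coefficients at $z\in Z(\Kb)$ gives a point
\[
\sigma_z\in\cE\big(K(z)(t)_{\theta(z)}\big).
\]
We have $\tau\sigma_z\neq\sigma_z$ for all but finitely many $z$, and $\theta$ has finite fibers. By lemma \ref{lem:torsion} we may shrink $Z$ so that $\eta_z=\sigma_z-\tau\sigma_z$ has infinite order for every $z\in Z(\Kb)$.

Apply lemma \ref{lem:point} with $\varphi=\theta^{p-1}$. We obtain a point $z$ such that the field $M=K(z)$ contains $L$ and is generated over $K$ by $\theta(z)^{p-1}$. Let $A\in K[\lambda]$ and $B\in M[\lambda]$ be given by lemma \ref{lem:ore} for $\theta(z)$. The substitution $t=A(\lambda)$, $w=B(\lambda)$ embeds $M(t)_{\theta(z)}$ in $M(\lambda)$. It takes $\eta_z$ to a point $\eta\in\cE_A(M(\lambda))$.

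We claim that $\eta$ is free over $M(\lambda)$. View $\Kb(t)$ as a subfield of $\Kb(\lambda)$ through $t=A(\lambda)$. For each $K$-embedding $\iota:M\rightarrow\Kb$, set $\Omega_\iota=\Kb(t,\iota(B))$. The coefficients of $A$ lie in $K$, so
\[
\iota(B)^p-\iota(B)=\iota(\theta(z))\,t .
\]
Thus $\Omega_\iota$ is a copy of $\Kb(t)_{\theta(\iota z)}$, and the conjugate $\iota(\eta)$ is the point $\eta_{\iota z}\in\cE(\Omega_\iota)$. It has infinite order and its trace to $\Kb(t)$ is zero. The elements $\iota(\theta(z))^{p-1}$ are pairwise distinct, so by \S\ref{sssec:AS} the $\Omega_\iota$ are pairwise distinct cyclic extensions of $\Kb(t)$ of degree $p$. Let $\Omega$ be their compositum. For $\kappa\neq\iota$, the group $\Gal(\Omega/\Omega_\iota)$ maps onto $\Gal(\Omega_\kappa/\Kb(t))$. Therefore
\[
\Tr_{\Omega/\Omega_\iota}\,\kappa(\eta)=0\quad(\kappa\neq\iota),
\qquad
\Tr_{\Omega/\Omega_\iota}\,\iota(\eta)=[\Omega:\Omega_\iota]\,\iota(\eta).
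\]
Applying $\Tr_{\Omega/\Omega_\iota}$ to a relation $\sum_\kappa n_\kappa\,\kappa(\eta)=0$ gives $n_\iota=0$, which proves the claim.

Finally let $P\in\cE_A(L(\lambda))$ be the trace of $\eta$ from $M(\lambda)$ to $L(\lambda)$. Its conjugates are the sums of the $\iota(\eta)$ over $[L:K]$ disjoint nonempty sets of embeddings $\iota$. Hence $P$ is free over $L(\lambda)$. \qed

\subsection{Specializing the parameter}
Here $K$ need not be perfect. Part (b) below is N\'eron's specialization argument \cite[chapter 9]{La}.

\begin{lemma}\label{lem:specialization}
Let $K$ be infinite, $L/K$ be finite and separable, $\cE'$ be an elliptic curve over $K(\lambda)$ and $P\in\cE'(L(\lambda))$ be free over $L(\lambda)$.

\noindent
{\rm (a)} For all but finitely many $\lambda_0\in K$, the point $P(\lambda_0)$ of the fiber of $\cE'$ at $\lambda_0$ is new over $L$.

\noindent
{\rm (b)} If $K$ is not algebraic over $\Ff_p$, then $P(\lambda_0)$ is free over $L$ for infinitely many $\lambda_0\in K$.
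\end{lemma}

\begin{proof}
Specialization at $\lambda_0\in K$ commutes with conjugation, and two distinct sections meet in finitely many fibers. This gives (a).

For (b), choose an infinite finitely generated subfield $K_0\subset K$ and a finite separable extension $N_0/K_0$ such that $\cE'$ and the conjugates of $P$ are defined over $N_0(\lambda)$. The group $\Gamma=\cE'(N_0(\lambda))$ is finitely generated \cite[chapter 6]{La}. Let $\Lambda\subset\Gamma$ be generated by the conjugates of $P$. Choose a prime $\ell\neq p$ such that neither $\Gamma$ nor $\Gamma/\Lambda$ has an element of order $\ell$, and let $Q_1,\ldots,Q_s$ represent the nonzero classes of $\Lambda/\ell\Lambda$.

The finite \'etale $N_0(\lambda)$-schemes $\cE'[\ell]\setminus\{0\}$ and $[\ell]^{-1}(Q_i)$ have no rational point. The field $K_0$ is hilbertian, so their specializations have no $N_0$-point for infinitely many $\lambda_0\in K_0$ \cite{FJ}. For such a $\lambda_0$, let $\Lambda_0$ be the kernel of specialization on $\Lambda$. No $Q_i(\lambda_0)$ is divisible by $\ell$ over $N_0$, so $\Lambda_0\subset\ell\Lambda$. The fiber has no $N_0$-point of order $\ell$, so in fact $\Lambda_0=\ell\Lambda_0$. As $\Lambda$ is a free $\Zz$-module of finite rank, $\Lambda_0=0$.
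\end{proof}

\section{Varying the family}\label{sec:families}

In this section $K$ is perfect. We check {\rm (no-tors)} and {\rm (gain)} for the quadratic twists of a supersingular curve (\S\ref{ssec:ss}), and then for the four families of the introduction (\S\ref{ssec:small}).

\subsection{Supersingular curves}\label{ssec:ss}
Let $E$ be a supersingular elliptic curve over $K$. We attach to it a family $\cE$ whose smooth fibers at points of $K$ are quadratic twists of $E$ (the trivial twist is allowed). If $p$ is odd and $E$ has equation $y^2=f(x)$, then $\cE$ is
\[
t\,y^2=f(x).
\]
If $p=2$, then $E$ has an equation $y^2+cy=f(x)$ with $c\in K^\times$, and $\cE$ is
\[
y^2+cy=f(x)+c^2t^3 .
\]
In the second case $\cE$ is the twist of $E$ by the extension $X^2+X=t^3$ of $K(t)$.

\begin{proposition}\label{prop:ss}
The family $\cE$ satisfies {\rm (no-tors)} and {\rm (gain)}.
\end{proposition}

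\begin{proof}
A supersingular curve has no point of order $p$, so only {\rm (gain)} needs a proof.

Assume $p$ odd and let $H$ be the smooth projective curve $v^2=w^p-w$ over $\Ff_p$. Its genus is $(p-1)/2\geq 1$. Its Frobenius eigenvalues are, up to sign, quadratic Gauss sums, so their squares are $\pm p$. By Tate's theorem \cite{Ta}, the jacobian of $H$ is isogenous over $\overline{\Ff}_p$ to a power of any given supersingular elliptic curve. Over $\Kb$, the curve $E$ descends to $\overline{\Ff}_p$. So there is a nonconstant morphism $h:H\rightarrow E$, defined over a finite extension $K'$ of $K$, that sends the point at infinity to the origin. Since the divisor $(w,v)+(w,-v)$ is linearly equivalent to $2\infty$, we have $h(w,-v)=-h(w,v)$. Thus
\[
h(w,v)=(a(w),v\,b(w)),\qquad (w^p-w)\,b(w)^2=f(a(w)),
\]
with $a,b\in K'(w)$. Take $F=K'(z)$, with $z$ an indeterminate, and $\theta=z^2$. Then $\sigma=(a(w),z\,b(w))$ lies in $\cE(F(t)_\theta)$. If $\sigma$ were fixed by $\tau$, so would be $a$ and $b$. The map $h$ would then factor through the quotient of $H$ by $w\mapsto w+1$, which is the $v$-line, and would be constant.

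Assume $p=2$. Over a finite extension $K'$ of $K$, the curve $E$ is isomorphic to $y^2+y=x^3$, and so $\cE$ is isomorphic to $y^2+y=x^3+t^3$. Take $F=K'(z,\rho)$ with $\rho^2+\rho=z^6$, and $\theta=z^4+z$. For
\[
x=t+z^2,\qquad y=tz+w+\rho,
\]
both $y^2+y$ and $x^3+t^3$ equal $t^2z^2+tz^4+z^6$. This point of $\cE(F(t)_\theta)$ is not fixed by $\tau$.
\end{proof}

\subsection{Families with nonconstant $j$-invariant}\label{ssec:small}
For $p\leq 7$, let $\cE$ be the family listed after theorem 2. For $p=7$ we mean the smooth projective model of the quartic, with one of its two rational points at infinity as origin. The $j$-invariants are, for $p=2,3,5,7$ respectively,
\[
\frac1t,\qquad -\frac1t,\qquad 1728\,\frac{4}{4+27t^2},\qquad 1728\,\frac{256\,t^3}{256\,t^3-27}.
\]

\begin{proposition}\label{prop:small}
These four families satisfy {\rm (no-tors)} and {\rm (gain)}.
\end{proposition}

\begin{proof}
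Suppose $Q\in\cE(K(t)^\sep)$ has order $p$ and set $\cE''=\cE/\langle Q\rangle$. The dual of the quotient map is purely inseparable of degree $p$, so $j(\cE)=j(\cE'')^p$. Then $j(\cE)$ is a $p$-th power in $K(t)^\sep$, hence in $K(t)$. But in each case its degree in $t$ is prime to $p$. This proves {\rm (no-tors)}. We now check {\rm (gain)}.

\vskip 1.5mm
\noindent
{\it Characteristic $2$.} Take $F=K(\rho)$, with $\rho$ an indeterminate, $z=\rho^2+\rho$ and $\theta=z^{-2}$. For $x=z$ and $y=z(w+\rho)$ we have
\[
y^2+xy=z^2(\theta t+z)=x^3+t .
\]
This point is not fixed by $\tau$.

\vskip 1.5mm
\noindent
{\it Characteristic $3$.} Take $F=K(\rho)$, $z=\rho^3-\rho$ and $\theta=-z^{-3}$. For $x=z(w+\rho)$ we have $x^3-z^2x=z^3(\theta t+z)=z^4-t$. So $y=x-z^2$ satisfies
\[
y^2=x^2+z^2x+z^4=x^3+x^2+t .
\]
Again the point is not fixed by $\tau$.

\vskip 1.5mm
\noindent
{\it Characteristics $5$ and $7$.} Both equations read $y^2=x^{(p+1)/2}+x+t$.\footnote{The exponent $(p+1)/2$ is one for which the associated exponential sums have finite monodromy, as observed by Kubert; see \cite{Ka}. We do not use this fact.} We first find two conjugate points over a quadratic extension of $F(t)_\theta$.

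Let $\beta$ be an indeterminate, $\alpha=1/(2\beta)$ and $b=\beta^2-1$. Let $F=K(\beta,\gamma,\delta,\rho)$, where
\[
\gamma^{p-1}=2b,\qquad \alpha^2\delta^{p-1}=-b,\qquad \alpha^2\rho^p+b\rho=b\gamma^2 .
\]
Set $\theta=-1/(b\delta)$. It is transcendental over $K$, because $\theta^{p-1}=-1/(4\beta^2b^p)$. The element $W=\delta w+\rho$ generates $F(t)_\theta$ over $F$ and satisfies
\begin{equation}\label{eq:W}
\alpha^2W^p+bW-b\gamma^2=-b\delta\,(w^p-w)=t .
\end{equation}
Let $v$ be a square root of $W$ and set
\[
x=(v-\gamma)^2,\qquad y=\alpha v^p+\beta v-\beta\gamma .
\]
Using $2\alpha\beta=1$ and $x^{(p+1)/2}=(v^p-\gamma^p)(v-\gamma)$, we get
\[
y^2-x^{(p+1)/2}-x=\alpha^2v^{2p}+bv^2+(\gamma^p-2b\gamma)\,v+b\gamma^2-\gamma^{p+1}.
\]
As $\gamma^p=2b\gamma$, this is the left-hand side of \eqref{eq:W}. Thus the two square roots $\pm v$ give two points $(x_\pm,y_\pm)$ of $\cE$, with
\[
x_\pm=W+\gamma^2\mp2\gamma v,\qquad y_\pm=-\beta\gamma\pm v\,\big(\alpha W^{(p-1)/2}+\beta\big).
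\]
Note that $x_+\neq x_-$ and $x_++x_-=2(W+\gamma^2)$.

If $p=5$, the line $y=mx+n$ through these two points has coefficients in $F[W]$, with $m=-(\alpha W^2+\beta)/(2\gamma)$. It meets $\cE$ in a third point $\sigma\in\cE(F(W))$, and
\[
x(\sigma)=m^2-2(W+\gamma^2)
\]
has a pole of order $4$ at $W=\infty$.

If $p=7$, use instead the parabola $y=x^2+mx+n$ through the two points. Here
\begin{align*}
m&=-\frac{\alpha W^3+\beta}{2\gamma}-2(W+\gamma^2),\\
n&=-\beta\gamma-(W+\gamma^2)^2-4\gamma^2W-m\,(W+\gamma^2)
\end{align*}
have degrees $3$ and $4$ in $W$. The polynomial
\[
(x^2+mx+n)^2-(x^4+x+t)=2mx^3+(m^2+2n)x^2+(2mn-1)x+n^2-t
\]
vanishes at $x_+$ and $x_-$. Its third root gives a point $\sigma\in\cE(F(W))$ on the parabola, and
\[
x(\sigma)=-\frac m2-\frac nm-2(W+\gamma^2)
\]
has a pole of order $3$ at $W=\infty$.

By \eqref{eq:W}, the order at $W=\infty$ of a nonzero element of $F(t)$ is a multiple of $p$. So in both cases $\sigma\notin\cE(F(t))$.
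\end{proof}

\section{Applications}\label{sec:applications}

Theorems 1, 2 and 3 are proved in this order. In \S\ref{ssec:app1} and \S\ref{ssec:app2}, $K$ is an infinite field of characteristic $p$ and $L/K$ is a finite separable extension. We denote the perfect closure of $K$ by $K'$. Then $L'=LK'$ is the perfect closure of $L$, and the $K'$-embeddings of $L'$ in $\Kb$ correspond bijectively to the $K$-embeddings of $L$.

\subsection{Twists of supersingular curves}\label{ssec:app1}

\begin{corollary}\label{cor:supersingular}
Every supersingular elliptic curve $E$ over $K$ has a quadratic twist with a new point over $L$. If $K$ is not algebraic over $\Ff_p$, the twist and the point can be chosen so that the point is free over $L$.
\end{corollary}

\begin{proof}
Apply proposition \ref{prop:ss}, lemma \ref{lem:main} and lemma \ref{lem:specialization} to $L'/K'$. They give a quadratic twist $E'$ of $E$ over $K'$ and a point $P\in E'(L')$ that is new (resp.\ free) over $L'$. The fields $K$ and $K'$ have the same absolute Galois group, so $E'$ comes from a quadratic twist over $K$, which we again denote by $E'$.

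Multiplication by $p^e$ factors through the $p^e$-power Frobenius map. Hence $p^eP\in E'(L)$ for $e$ large. As $E'$ is supersingular, multiplication by $p^e$ is injective on $E'(\Kb)$. So $p^eP$ is new (resp.\ free) over $L$.
\end{proof}

For every $p$ there is a supersingular elliptic curve over $\Ff_p$ \cite[theorem 4.1]{Wa}. This completes the proof of theorem 1.

\vskip 2mm
\noindent
{\it Addendum \ref{cor:supersingular}} (Galois representations). Assume that $L/K$ is Galois with group $G$ and that $K$ is not algebraic over $\Ff_p$. A free point generates a copy of $\Zz[G]$ in $E'(L)$. So $E'(L)\otimes\Cc$ contains the regular representation of $G$, and with it every irreducible one.

\subsection{Characteristic at most $7$}\label{ssec:app2}

\begin{corollary}\label{cor:small}
Let $p\leq 7$ and $\cE$ be the family of \S\ref{ssec:small}. For infinitely many $t_0\in K$, the fiber of $\cE$ at $t_0$ is an elliptic curve with a new point over $L$, and these fibers have infinitely many $j$-invariants. If $K$ is not algebraic over $\Ff_p$, the same holds with ``free'' in place of ``new''.
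\end{corollary}

\begin{proof}
Proposition \ref{prop:small} and lemma \ref{lem:main} give a nonconstant $A\in K'[\lambda]$ and a free point $P\in\cE_A(L'(\lambda))$. Consider the automorphism of $\Kb(\lambda)$ that fixes $\lambda$ and raises the elements of $\Kb$ to the power $p^e$. It commutes with $\Gal(\Kb/K')$, and $\cE$ is defined over $\Ff_p(t)$. So it takes $(A,P)$ to another pair with the same properties. For $e$ large, the new pair has $A\in K[\lambda]$ and $P\in\cE_A(L(\lambda))$.

Now apply lemma \ref{lem:specialization} to $L/K$ and take $t_0=A(\lambda_0)$. Since $A$ and $j(\cE)$ are nonconstant, infinitely many values of $\lambda_0$ give infinitely many $j$-invariants.
\end{proof}

\subsection{Characteristic at least $11$}\label{ssec:app3}
We show that an ordinary curve with a new point over the generic extension would make certain varieties unirational, and that they are not. In this subsection $k=\overline{\Ff}_p$. A $k$-variety is called {\it unirational} if it is dominated by an affine space; the dominant rational map may be inseparable.

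\subsubsection{An obstruction to unirationality}
For a variety $X$ over $\Ff_q$, set $H^i(X)=H^i_{\text{\'et}}(X\otimes k,\overline{\Qq}_\ell)$ with $\ell\neq p$. An eigenvalue $\pi$ of the geometric Frobenius is {\it divisible by $q$} if $\pi/q$ is an algebraic integer. We use the following consequence of purity and of Deligne's integrality theorem \cite[\S 2]{Es}.

\vskip 1.5mm
\noindent
(*) {\it If $X$ is smooth over $\Ff_q$ and $Y\subset X$ is closed and nowhere dense, then all the Frobenius eigenvalues on the cohomology with supports $H^i_Y(X)$ are divisible by $q$.}
\vskip 1.5mm

\noindent
The next lemma is a form of the obstruction of Ekedahl \cite{Ek} and Sawin \cite{Sa}.

\begin{lemma}\label{lem:obstruction}
Let a finite group $G$ act on a smooth quasi-projective $\Ff_q$-variety $X$, with $X/G$ geometrically integral. Assume that for some $i>0$, a Frobenius eigenvalue on $H^i(X)^G$ is not divisible by $q$. Then $X/G$ is not unirational over $k$.
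\end{lemma}

\begin{proof}
Suppose it is, and let $n=\dim X$. Restricting a parametrization to a general affine subspace, we get a dominant rational map from $\Aa^n$ to $X/G$. It induces a finite flat surjection $U\rightarrow V$ between dense open subsets. The hypothesis is preserved when $q$ is replaced by a power, so we may assume that all this is defined over $\Ff_q$.

Let $V'$ be the preimage of $V$ in $X$. By (*), the eigenvalues on the kernel of $H^i(X)\rightarrow H^i(V')$ are divisible by $q$. So $H^i(V)=H^i(V')^G$ has an eigenvalue that is not divisible by $q$. The trace map shows that $H^i(V)$ embeds in $H^i(U)$. But $H^i(U)\simeq H^{i+1}_{\Aa^n\setminus U}(\Aa^n)$ because $i>0$, and this contradicts (*).
\end{proof}

We apply this to two varieties. Let $Y(3)$ be the moduli curve over $\Ff_p$ of elliptic curves with a basis of the $3$-torsion. Let $X_n$ be the $n$-th fiber power of the universal curve over $Y(3)$. The group ${\rm GL}_2(\Zz/3\Zz)$ acts on $X_n$ by changing the basis. The quotient $\mathcal{M}_n$ is the coarse moduli space of elliptic curves with $n$ further points. It is geometrically integral of dimension $n+1$. Part (b) below is due to Sawin \cite{Sa}.

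\begin{lemma}\label{lem:nonunirational}
Let $p\geq 11$.

\noindent
{\rm (a)} Let $E_0$ be an ordinary elliptic curve over $k$, with automorphism group $\mu$ of order $m\in\{2,4,6\}$. The quotient of $E_0^m$ by the diagonal action of $\mu$ is not unirational.

\noindent
{\rm (b)} For some $n\leq p-1$, the variety $\mathcal{M}_n$ is not unirational over $k$.
\end{lemma}

\begin{proof}
(a) Choose $\Ff_q$ over which $E_0$ and its automorphisms are defined. The cyclic group $\mu$ commutes with Frobenius, so they have a common eigenvector $e\in H^1(E_0)$. As $E_0$ is ordinary, the Frobenius eigenvalue $\pi$ of $e$ is a unit at some place above $p$. The class $e^{\otimes m}\in H^m(E_0^m)$ is fixed by $\mu$, and its eigenvalue $\pi^m$ is not divisible by $q$. Lemma \ref{lem:obstruction} applies.

(b) Let $S_{n+2}$ be the space of cusp forms of level $1$ and weight $n+2$. By Deligne \cite{De}, the roots of
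\[
\det\big(T^2-T_p\,T+p^{n+1}\mid S_{n+2}\big)
\]
are the Frobenius eigenvalues on the ${\rm GL}_2(\Zz/3\Zz)$-invariant parabolic cohomology of $Y(3)$, with coefficients in the $n$-th symmetric power of the relative $H^1$. Since $Y(3)$ is an affine curve, the Leray spectral sequence shows that these eigenvalues occur in the invariant part of $H^{n+1}(X_n)$. If they were all divisible by $p$, so would be the eigenvalues of the Hecke operator $T_p$. By lemma \ref{lem:obstruction}, it thus suffices to find $n\leq p-1$ such that $T_p$ is not nilpotent modulo $p$ on $S_{n+2}$.

For $p=11$ and $p=13$ take $n=10$. The $p$-th coefficient of the form $\Delta$ is $534612\equiv 1 \pmod{11}$ and $-577738\equiv 8 \pmod{13}$ respectively. For $p\geq 17$ take $n=p-1$. There are then nonzero cusp forms of weight $2$ on $\Gamma_0(p)$, and $U_p$ acts on them as an involution. Modulo $p$, they are cusp forms of level $1$ and weight $p+1$ \cite[th\'eor\`eme 11]{Se}, and $T_p$ acts on Fourier expansions as $U_p$ does.
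\end{proof}

\subsubsection{The generic extension}
We also need a lower bound for the essential dimension of the symmetric group $S_d$.

\vskip 1.5mm
\noindent
(**) {\it Let $p\neq 2$. If a field $N_0$ between $k$ and $k(x_1,\ldots,x_d)$ is stable under $S_d$, and $S_d$ acts faithfully on it, then its transcendence degree over $k$ is at least $\lfloor d/2\rfloor$.}
\vskip 1.5mm

\noindent
Indeed $S_d$ contains $(\Zz/2\Zz)^{\lfloor d/2\rfloor}$, which has essential dimension $\lfloor d/2\rfloor$. See \cite{BR} in characteristic $0$, and \cite[theorem 4.1]{KM} in any characteristic other than $2$.

\begin{theorem}\label{thm:large}
Let $p\geq 11$, $d\geq 2p$ and $L/K$ be as in theorem {\rm 3}. Every elliptic curve over $K$ with a new point over $L$ is supersingular and has its $j$-invariant in $\Ff_p$. Every supersingular $j$-invariant in $\Ff_p$ occurs in this way.
\end{theorem}

\begin{proof}
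The last assertion follows from corollary \ref{cor:supersingular}. A supersingular $j$-invariant is algebraic over $\Ff_p$, so it lies in $\Ff_p$ if it lies in $K$. It remains to exclude an ordinary curve $E/K$ with a new point over $L$.

Let $x_1,\ldots,x_d$ be the roots of the generic polynomial and $N=k(x_1,\ldots,x_d)$. The conjugates $P_1,\ldots,P_d\in E(N)$ of the new point are distinct, and $g(P_i)=P_{g(i)}$ for $g\in S_d$. Let $j=j(E)$. Choose an elliptic curve $E_0$ over $k(j)$ with invariant $j$ and an isomorphism $\phi:E\rightarrow E_0$ over $N^\sep$. The automorphism group $\mu$ of $E_0$ is cyclic of order $m\leq 6$, and its elements are defined over $k(j)$. The image $Q$ of $(\phi(P_1),\ldots,\phi(P_d))$ in $E_0^d/\mu$ does not depend on $\phi$, so it is an $N$-rational point. Let $N_0\subset N$ be the field generated by $Q$ over $k(j)$.

An element $g\in S_d$ fixes $j$ and acts on $Q$ by permuting the coordinates. So $N_0$ is stable under $S_d$. If $g$ acts trivially on $N_0$, there is some $\zeta\in\mu$ with $\phi(P_{g(i)})=\zeta\,\phi(P_i)$ for all $i$. As $\mu$ is abelian and the $P_i$ are distinct, any two such elements $g$ commute. The kernel of the action on $N_0$ is thus an abelian normal subgroup of $S_d$, and is trivial since $d\geq 5$.

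By (**), $N_0$ has transcendence degree at least $\lfloor d/2\rfloor\geq p$ over $k$, hence at least $p-1$ over $k(j)$. After renumbering, $(\phi(P_1),\ldots,\phi(P_{p-1}))$ is therefore a generic point of $E_0^{p-1}$ over $k(j)$.

If $j\in k$, the first $m$ coordinates give an $N$-rational generic point of $E_0^m/\mu$. As $N$ is the function field of $\Aa^d$, this contradicts lemma \ref{lem:nonunirational}\,(a). If $j\notin k$, then for every $n\leq p-1$ the tuple $(E,P_1,\ldots,P_n)$ gives an $N$-rational point of $\mathcal{M}_n$ of transcendence degree $n+1$ over $k$. This point is generic, which contradicts lemma \ref{lem:nonunirational}\,(b).
\end{proof}

\end{document}
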